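\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}_2}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the existence of pullback measure attractors
of McKean-Vlasov stochastic reaction-diffusion equations
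on unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
We give a short proof of the theorem of Shi, Shen, Lu and Wang that a
non-autonomous McKean-Vlasov stochastic reaction-diffusion equation on
$\R^n$ has a unique pullback measure attractor. We first derive one
weighted fourth-moment inequality, which provides the absorbing set,
the smallness of the tails, and the tightness of the laws at an
intermediate time. We then carry this compactness to the final time by
Lipschitz continuity in the Wasserstein distance. The proof uses no
spatial derivatives of the coefficients and gives attraction in a
stronger metric. We finally recover the results of the same authors on
invariant measures, periodic measures and upper semicontinuity.

\section{Introduction}

The subject of this paper is the long time behavior of the laws of
solutions of the following equation on $\R^n$:
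\be\label{sde}
\begin{split}
du-\Delta u\,dt&+\lambda u\,dt+f(t,x,u,\cL_{u(t)})\,dt\\
&=g(t,x,u,\cL_{u(t)})\,dt
+\sum_{k=1}^\infty\big(\theta_k(t,x)
+\kappa(x)\sigma_k(t,u,\cL_{u(t)})\big)\,dW_k(t),\quad t>s,
\end{split}
\ee
with a square integrable initial value $u(s)$ in $L^2(\R^n)$. Here
$\lambda>0$, $\cL_{u(t)}$ denotes the law of $u(t)$, the function $f$ is
dissipative and may grow like any power of $u$, the functions $g$ and
$\sigma_k$ are Lipschitz, and the $W_k$ are independent two-sided real
Wiener processes on a filtered probability space
$(\Omega,\cF,\{\cF_t\}_{t\in\R},\mathbb P)$ satisfying the usual
conditions.

Equations whose coefficients involve the law of the solution go back to
\cite{McKean} and describe mean field limits of particle systems
\cite{Sznitman}. Their laws evolve by nonlinear operators $P^*_{s,t}$,
see \cite{FWang}. Attractors in spaces of measures were introduced for
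the stochastic Navier-Stokes equations in \cite{Schmalfuss}, see also
\cite{CC}. Shi, Shen, Lu and Wang \cite[Theorem 5.4]{SSLW} proved that
\eqref{sde} has a unique pullback measure attractor among the laws with
finite fourth moment, and that it is periodic when the coefficients are.
From this they deduced results on invariant and periodic measures.

The proof in \cite{SSLW} rests on four uniform estimates, each with its
own application of It\^o's formula. They concern the second moment, the
$H^1$ norm at a prescribed time, the tails in space, and the fourth
moment. The $H^1$ estimate requires differentiating the equation in $x$,
and is derived there formally. Later work on related equations also
establishes the ingredients of compactness one at a time. On the torus,
Chen, Cheng and Liu \cite{CCL} combine $H^1$ bounds with an estimate of
uniform integrability. For an autonomous equation on $\R^n$ with
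finite-dimensional additive noise, Liu and Li \cite{LL} combine local
regularity, a recursion for the tails, and a moment bound of order
greater than two. Unbounded thin domains are treated in \cite{ZLL}.

We will show that one uniform estimate is enough. It is an inequality
for $\E(\int\rho_R|u|^2dx)^2$, where
\be\label{rho}
\rho_R(x)=\exp\big(-\sqrt\eta\,(R-|x|)^+\big),\qquad R\ge0,
\ee
and $\eta>0$ is a fixed small number (see Lemma \ref{est}). Since
$\rho_0=1$, the case $R=0$ gives the absorbing set. Letting $R\to\infty$
gives the tails. The dissipation term of the same inequality bounds the
time integral of $\E(\|u\|^2\|\nabla u\|^2)$, so by Fatou's lemma this
quantity is bounded along a subsequence at some intermediate time. The
laws are tight at that time, and the Lipschitz continuity of $P^*_{s,t}$
in the Wasserstein distance $\W$ takes the convergence to the final time
(see Lemmas \ref{lip} and \ref{ac}).

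In this way we obtain the whole of \cite[Theorem 5.4]{SSLW}, with the
same condition on $\lambda$ and the same class of attracted families
(see Theorem \ref{main}). Several hypotheses turn out to be unnecessary
(see Remark \ref{compare}), and the attraction holds in $\W$ as well as
in the weak topology. We use none of the lemmas of \cite{SSLW}. The only
facts about the equation taken from the literature are its
well-posedness, without which the theorem cannot be stated, and It\^o's
formula for the square of the norm.

The individual devices have earlier sources. Weighted energy estimates
on unbounded domains are due to Babin and Vishik \cite{BV}, see also
\cite{EZ}, and compactness through small tails is the method of
\cite{Wang99}. Compactness at an intermediate time followed by
continuous dependence is a known argument for pathwise attractors, see
\cite{KW}; Liu and Li \cite[Lemma 4.7]{LL} also pass through the laws at
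intermediate times. The Wasserstein estimate is the usual coupling
argument of \cite{FWang}, and attractors in $\W$ appear in
\cite{CCL,LL}. Our contribution is the reduction of all the uniform
estimates to Lemma \ref{est}.

Section 2 contains two standard criteria, for attractors and for
compactness, with their proofs. Section 3 lists the assumptions and
recalls well-posedness. The weighted inequality is derived in Section 4,
and the main theorem in Section 5. Section 6 treats invariant and
periodic measures, and Section 7 the limit of distribution independent
coefficients.

We write $H=L^2(\R^n)$, with norm $\|\cdot\|$ and inner product
$(\cdot,\cdot)$, and we put $\|\nabla\xi\|=\infty$ for
$\xi\in H\setminus H^1(\R^n)$. The norm of $L^1(\R^n)$ is $\|\cdot\|_1$,
and $\|\phi\|_\infty$ is the essential supremum of $|\phi|$ over all its
variables.

\section{Preliminaries}

For a Borel probability measure $\mu$ on $H$, set
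$|\mu|_q=(\int_H\|\xi\|^q\mu(d\xi))^{1/q}$, and let $\cP_q(H)$ consist of
those $\mu$ with $|\mu|_q<\infty$. On $\cP_2(H)$ we use the distance
$\W(\mu,\nu)=\inf(\E\|\xi_1-\xi_2\|^2)^{1/2}$, the infimum being over all
pairs of random variables with laws $\mu$ and $\nu$. The bounded
Lipschitz metric $d$ metrizes weak convergence, and $d\le\W$. The balls
$\{|\mu|_4\le r\}$ are weakly closed. On each of them weak convergence
implies convergence in $\W$, because $\|\xi\|^2$ is uniformly integrable
\cite[Theorem 6.9]{Villani}. The Hausdorff semi-distances of $d$ and $\W$
are denoted by $\dist_d$ and $\dist_{\W}$.

Given $\eta>0$, let $\cD$ be the collection of all families
$D=\{D(s):s\in\R\}$ of nonempty bounded subsets of $\cP_4(H)$ such that
$$
\lim_{s\to-\infty}e^{\eta s}\sup_{\mu\in D(s)}|\mu|_4^2=0 .
$$
Let $P^*_{s,t}$, $s\le t$, be maps of $\cP_4(H)$ into itself with
$P^*_{s,s}=I$ and $P^*_{r,t}P^*_{s,r}=P^*_{s,t}$. The dynamical system of
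\cite{SSLW} is $\Phi(t,\tau)=P^*_{\tau,\tau+t}$, and the following is the
notion of attractor used there.

\begin{defn}
A family $\cA\in\cD$ is a $\cD$-pullback measure attractor if, for all
$\tau\in\R$, the set $\cA(\tau)$ is compact in $(\cP_4(H),d)$,
$P^*_{s,\tau}\cA(s)=\cA(\tau)$ for $s\le\tau$, and
$$
\lim_{s\to-\infty}\dist_d\big(P^*_{s,\tau}D(s),\cA(\tau)\big)=0,
\qquad \forall\ D\in\cD .
$$
\end{defn}

The next result is the usual omega-limit construction
\cite{CLR,Wang12}.

\begin{prop}\label{abstract}
Suppose each $P^*_{s,t}$ is continuous for $\W$, and $K\in\cD$ is a
family of weakly closed sets such that for every $\tau\in\R$:
\begin{enumerate}
\item[(i)] $P^*_{s,\tau}K(s)\subseteq K(\tau)$ for all $s\le\tau$;
\item[(ii)] if $D\in\cD$, then $P^*_{s,\tau}D(s)\subseteq K(\tau)$ for
all sufficiently negative $s$;
\item[(iii)] if $s_j\to-\infty$ and $\mu_j\in K(s_j)$, then
$P^*_{s_j,\tau}\mu_j$ has a $\W$-convergent subsequence.
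\end{enumerate}
Then there is a unique $\cD$-pullback measure attractor $\cA$. It is
contained in $K$, and it is compact and attracting for $\W$. If
$P^*_{s+T,t+T}=P^*_{s,t}$ for all $s\le t$, then $\cA$ is $T$-periodic.
\end{prop}

\begin{proof}
Put $\cA(\tau)=\bigcap_{s\le\tau}\overline{P^*_{s,\tau}K(s)}\subseteq
K(\tau)$, with closures in $\W$. By (i) these sets decrease as
$s\to-\infty$, so $\cA(\tau)$ is the set of all limits of sequences as in
(iii). Hence, by (iii), it is nonempty and
$\dist_{\W}(P^*_{s,\tau}K(s),\cA(\tau))\to0$ as $s\to-\infty$. By (ii) it
attracts every $D\in\cD$. It is compact, since it is closed and the
$j$-th term of any sequence in it lies within $1/j$ of
$P^*_{\tau-j,\tau}K(\tau-j)$.

Continuity gives $P^*_{s,\tau}\cA(s)\subseteq\cA(\tau)$. Conversely, let
$\nu=\lim P^*_{s_j,\tau}\mu_j\in\cA(\tau)$. A subsequence of
$P^*_{s_j,s}\mu_j$ tends to some $\nu'\in\cA(s)$, and then
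$\nu=P^*_{s,\tau}\nu'$. As $d\le\W$, the family $\cA$ is an attractor.
Any two attractors are invariant, are closed for $d$ and attract each
other, so they coincide. In the periodic case $\cA(\cdot+T)$ is again an
attractor, and therefore equals $\cA$.
\end{proof}

Condition (iii) will be checked by a variant of the familiar criterion
based on Rellich's theorem and small tails; compare
\cite[Section 2]{LL}. Write $T_R(\xi)=\int_{|x|\ge R}|\xi(x)|^2dx$.

\begin{lem}\label{tight}
A sequence $\nu_j\in\cP_4(H)$ has a $\W$-convergent subsequence if
$$
\sup_j\int_H\big(\|\xi\|^4+\|\xi\|^2\|\nabla\xi\|^2\big)\,d\nu_j<\infty
\quad\text{and}\quad
\lim_{R\to\infty}\limsup_{j\to\infty}\int_HT_R^2\,d\nu_j=0 .
$$
\end{lem}

\begin{proof}
For each fixed $j$ the last integral decreases to zero as $R\to\infty$,
so $\limsup_j$ may be replaced by $\sup_j$. Choose $R_i$ with
$\sup_j\int T_{R_i}^2d\nu_j\le4^{-i}$, and set
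$$
V(\xi)=\|\xi\|^4+\|\xi\|^2\|\nabla\xi\|^2
+\sum_{i=1}^\infty2^iT_{R_i}(\xi)^2 .
$$
Then $\sup_j\int Vd\nu_j<\infty$. For any $N,\delta>0$, the set
$\{V\le N,\ \|\xi\|\ge\delta\}$ is bounded in $H^1(\R^n)$ and has
uniformly small tails, so it is precompact in $H$ by Rellich's theorem.
As $\delta$ is arbitrary, $\{V\le N\}$ is precompact. By Chebyshev's
inequality $\{\nu_j\}$ is tight. Prokhorov's theorem gives a weakly
convergent subsequence, which converges in $\W$ because $|\nu_j|_4$ is
bounded.
\end{proof}

\section{Existence and uniqueness of solutions}

We keep the symbols of \cite{SSLW} for ease of comparison. The functions
$f$, $g$ and $\sigma_k$ are continuous, and $f$ is differentiable in $u$.
The conditions below hold for all $t,u,u_1,u_2\in\R$, $x\in\R^n$ and
$\mu,\mu_1,\mu_2\in\cP_2(H)$, where $v=u_1-u_2$ and $w=\W(\mu_1,\mu_2)$.

\smallskip\noindent{\bf (H1)}. $f(t,x,0,\delta_0)=0$, and for some
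$p\ge2$ and $\alpha_1,\alpha_2>0$,
\begin{gather*}
f(t,x,u,\mu)u\ge\alpha_1|u|^p-\phi_1(t,x)(1+u^2)-\psi_1(x)|\mu|_2^2,
\qquad \partial_uf(t,x,u,\mu)\ge-\phi_4(t,x),\\
|f(t,x,u_1,\mu_1)-f(t,x,u_2,\mu_2)|
\le\alpha_2\big(\phi_2(t,x)+|u_1|^{p-2}+|u_2|^{p-2}\big)|v|
+\phi_3(t,x)w .
\end{gather*}

\noindent{\bf (H2)}. The function $g$ satisfies
\begin{gather*}
|g(t,x,u,\mu)|\le\phi_g(t,x)+\phi_7(t,x)|u|+\psi_g(x)|\mu|_2,\\
|g(t,x,u_1,\mu_1)-g(t,x,u_2,\mu_2)|\le\phi_7(t,x)(|v|+w).
\end{gather*}

\noindent{\bf (H3)}. $\theta=\{\theta_k\}:\R\to L^2(\R^n,l^2)$ is
continuous, and $\kappa\in L^2(\R^n)\cap L^\infty(\R^n)$.

\smallskip\noindent{\bf (H4)}. For some nonnegative sequences
$\beta,\gamma,L_\sigma\in l^2$,
\begin{gather*}
|\sigma_k(t,u,\mu)|\le\beta_k(1+|\mu|_2)+\gamma_k|u|,\\
|\sigma_k(t,u_1,\mu_1)-\sigma_k(t,u_2,\mu_2)|\le L_{\sigma,k}(|v|+w).
\end{gather*}
Here $\psi_1,\psi_g\in L^1(\R^n)\cap L^\infty(\R^n)$,
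$\phi_g\in L^2_{loc}(\R,H)$, and each $\phi_i$ has finite norm
$$
[\phi_i]=\operatorname*{ess\,sup}_{t\in\R}
\big(\|\phi_i(t)\|_1+\|\phi_i(t)\|_\infty\big).
$$
Taking absolute values, we may suppose that all these bounding functions
are nonnegative.

Abbreviate $G=g-f$ and $S_k=\theta_k+\kappa\sigma_k$, and suppress
$(t,x)$. The Lipschitz conditions, the bound on $\partial_uf$ and
$2|v|w\le v^2+w^2$ give
\be\label{mono}
\begin{split}
2\big(G(u_1,\mu_1)-G(u_2,\mu_2)\big)v
&\le(2\phi_4+\phi_3+3\phi_7)v^2+(\phi_3+\phi_7)w^2,\\
\sum_k|S_k(u_1,\mu_1)-S_k(u_2,\mu_2)|^2
&\le2\|L_\sigma\|_{l^2}^2\kappa^2(v^2+w^2).
\end{split}
\ee

As in \cite[Section 3]{SSLW}, we start from the following
well-posedness statement. Under {\bf(H1)}-{\bf(H4)}, every
$u(s)\in L^2(\Omega,\cF_s;H)$ determines a unique adapted process $u$
which satisfies \eqref{sde} in $(H^1(\R^n)\cap L^p(\R^n))^*$ and, for all
$T>s$, belongs to
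\be\label{class}
L^2(\Omega,C([s,T],H))\cap L^2(\Omega\times(s,T),H^1(\R^n))
\cap L^p(\Omega\times(s,T),L^p(\R^n)).
\ee
The law of $u(t)$ depends only on the coefficients and the law of $u(s)$.
This is the standard result of freezing the law. With a continuous curve
$\mu(\cdot)$ in $\cP_2(H)$ in place of $\cL_{u(\cdot)}$, the equation is
solved by the monotone operator theory of \cite{Pardoux}. By
\eqref{mono}, the map sending $\mu(\cdot)$ to the law of that solution is
a contraction for $\sup_te^{-Ct}\W$ when $C$ is large. The details are
written out for the fractional Laplacian in \cite[Theorem 2.1]{CW}. No
derivative of the coefficients in $x$ is involved.

We use It\^o's formula in the following form
\cite[Theorem 2.1]{GS}. Let $y$ be a continuous adapted $H$-valued process
with $dy=(A_1+A_2)dt+\sum_kB_kdW_k$, where $A_1,A_2,B$ are progressively
measurable. Suppose that, almost surely,
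$y\in L^2_{loc}(H^1)\cap L^p_{loc}(L^p)$, $A_1\in L^2_{loc}(H^{-1})$,
$A_2\in L^{p'}_{loc}(L^{p'})$ with $p'=p/(p-1)$, and
$B\in L^2_{loc}(l^2(H))$. Then
\be\label{ito}
d\|y\|^2=\Big(2\langle A_1+A_2,y\rangle+\sum_k\|B_k\|^2\Big)dt
+2\sum_k(y,B_k)\,dW_k .
\ee
By {\bf(H1)}, $|f|\le2\alpha_2|u|^{p-1}+\alpha_2\phi_2|u|+\phi_3|\mu|_2$.
Hence \eqref{ito} applies to solutions, to their differences, and to
their products with bounded Lipschitz functions of $x$.

Enlarging the probability space, we assume that each $\cF_s$ carries
random variables with any given law on $H\times H$. We define
$P^*_{s,t}\cL_{u(s)}=\cL_{u(t)}$. By uniqueness, these maps of $\cP_2(H)$
satisfy $P^*_{r,t}P^*_{s,r}=P^*_{s,t}$.

For the long time behavior we impose the condition of \cite{SSLW} on
$\lambda$: for some $\eta>0$,
\be\label{lam}
\begin{split}
2\lambda-3\eta>{}&24\|\kappa\|^2\|\beta\|_{l^2}^2
+12\|\kappa\|_\infty^2\|\gamma\|_{l^2}^2+2\|\phi_1\|_\infty\\
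&+2\|\psi_1\|_1+\|\psi_g\|_1+\|\psi_g\|_\infty+2[\phi_7].
\end{split}
\ee
This $\eta$ is the number used in \eqref{rho} and in the definition of
$\cD$. We also assume
\be\label{force}
\int_{-\infty}^\tau e^{\eta r}\big(\|\theta(r)\|^2_{L^2(\R^n,l^2)}
+\|\phi_g(r)\|^2\big)\,dr<\infty,\qquad\forall\ \tau\in\R .
\ee

\begin{rem}\label{compare}
All of these hypotheses are among those of \cite[Theorem 5.4]{SSLW}. That
theorem also requires bounds on $\partial_xf$, $\partial_xg$,
$\nabla\theta_k$ and $\nabla\kappa$, the differentiability of $g$ and
$\sigma_k$ in $u$, and an analogue of \eqref{force} with fourth powers.
We will not use these.
\end{rem}

\section{Uniform estimates of solutions}

Assume {\bf(H1)}-{\bf(H4)}, \eqref{lam} and \eqref{force} in this
section. The growth conditions and Young's inequality give
\begin{align*}
-2fu&\le2\phi_1(1+u^2)+2\psi_1|\mu|_2^2,\\
2gu&\le(\eta+2\phi_7+\psi_g)u^2+\psi_g|\mu|_2^2+\eta^{-1}\phi_g^2,\\
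\sum_kS_k^2&\le2\|\theta\|_{l^2}^2
+8\|\beta\|_{l^2}^2\kappa^2(1+|\mu|_2^2)
+4\|\gamma\|_{l^2}^2\kappa^2u^2 .
\end{align*}
Adding the first two lines to three times the third, we get, for almost
every $(t,x)$,
\be\label{diss}
2Gu+3\sum_kS_k^2\le(a+\eta)u^2+b(x)|\mu|_2^2+h(t,x),
\ee
where
\begin{align*}
a&=2\|\phi_1\|_\infty+2\|\phi_7\|_\infty+\|\psi_g\|_\infty
+12\|\kappa\|_\infty^2\|\gamma\|_{l^2}^2,\\
b&=2\psi_1+\psi_g+24\|\beta\|_{l^2}^2\kappa^2,\\
h&=2\phi_1+\eta^{-1}\phi_g^2+6\|\theta\|_{l^2}^2
+24\|\beta\|_{l^2}^2\kappa^2 .
\end{align*}
Set $c=2\lambda-2\eta-a$. Conditions \eqref{lam} and \eqref{force} are
needed only through
\be\label{gap}
c>\eta+\|b\|_1,\qquad
\int_{-\infty}^\tau e^{\eta r}\|h(r)\|_1\,dr<\infty
\quad\forall\ \tau\in\R .
\ee

Write $\|\xi\|_R^2=\int_{\R^n}\rho_R|\xi|^2dx$. The weight \eqref{rho}
satisfies $0<\rho_R\le1$ and $|\nabla\rho_R|\le\sqrt\eta\,\rho_R$. It
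equals $1$ for $|x|\ge R$, and it tends to zero at every point as
$R\to\infty$.

\begin{lem}\label{est}
Let $u$ solve \eqref{sde} with $\E\|u(s)\|^4<\infty$. Given $R\ge0$, put
\begin{align*}
Z_R(t)&=e^{2ct}\|u(t)\|_R^4
+2\int_s^te^{2cr}\|u(r)\|_R^2\|\nabla u(r)\|_R^2\,dr,\\
F_R(t)&=\int_{\R^n}\rho_R(x)\big(h(t,x)+b(x)\E\|u(t)\|^2\big)\,dx .
\end{align*}
Then for all $t\ge s$,
\be\label{key}
\big(\E Z_R(t)\big)^{1/2}
\le e^{cs}\big(\E\|u(s)\|^4\big)^{1/2}+\int_s^te^{cr}F_R(r)\,dr .
\ee
\end{lem}

\begin{proof}
The function $F_R$ is deterministic and nonnegative, and it is locally
integrable by \eqref{class}. Let $X=\|u\|_R^2$. Formula \eqref{ito} for
$\rho_R^{1/2}u$ reads
$$
dX=\Big(-2(\nabla u,\nabla(\rho_Ru))-2\lambda X
+2\int_{\R^n}\rho_RGu\,dx+\sum_k\|S_k\|_R^2\Big)dt+dM,
$$
where $dM=2\sum_k(\rho_Ru,S_k)dW_k$. The Cauchy-Schwarz inequality and
the bound on $\nabla\rho_R$ give
$d\langle M\rangle\le4X\sum_k\|S_k\|_R^2dt$ and
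$$
-2(\nabla u,\nabla(\rho_Ru))
\le-2\|\nabla u\|_R^2+2\sqrt\eta\,\|u\|_R\|\nabla u\|_R
\le-\|\nabla u\|_R^2+\eta X .
$$
Since $d(X^2)=2XdX+d\langle M\rangle$, it follows from \eqref{diss} that
\begin{align*}
d(X^2)&\le2X\Big(-\|\nabla u\|_R^2+(\eta-2\lambda)X
+\int_{\R^n}\rho_R\Big(2Gu+3\sum_kS_k^2\Big)dx\Big)dt+2XdM\\
&\le2X\big(-\|\nabla u\|_R^2-cX+F_R\big)dt+2XdM .
\end{align*}
As $e^{ct}X\le Z_R^{1/2}$, we arrive at
$$
dZ_R\le2e^{ct}F_RZ_R^{1/2}\,dt+2e^{2ct}X\,dM .
$$
Let $\zeta_m=\inf\{t\ge s:Z_R(t)\ge m\}$ and
$y_m(t)=\E Z_R(t\wedge\zeta_m)\le m+\E Z_R(s)$. On bounded time intervals
$X$ is bounded before $\zeta_m$, and $\E\int\sum_k\|S_k\|^2dt<\infty$ by
\eqref{class}. So the stopped stochastic integral has mean zero, and
$$
y_m(t)\le\E Z_R(s)+2\int_s^te^{cr}F_R(r)\,y_m(r)^{1/2}\,dr .
$$
Let $U(t)$ be the right-hand side plus $\delta>0$. Then
$(U^{1/2})'\le e^{ct}F_R$ almost everywhere, whence
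$$
y_m(t)^{1/2}\le\big(\E Z_R(s)+\delta\big)^{1/2}
+\int_s^te^{cr}F_R(r)\,dr .
$$
Letting $\delta\to0$ and $m\to\infty$, we obtain \eqref{key} from Fatou's
lemma.
\end{proof}

\begin{cor}\label{moment}
For $\mu\in\cP_4(H)$ and $t\ge s$,
$$
e^{\eta t}|P^*_{s,t}\mu|_4^2
\le e^{\eta s}|\mu|_4^2+\int_s^te^{\eta r}\|h(r)\|_1\,dr .
$$
In particular, $P^*_{s,t}$ maps $\cP_4(H)$ into itself.
\end{cor}

\begin{proof}
Put $z(t)=|P^*_{s,t}\mu|_4^2$ and take $R=0$ in \eqref{key}. This shows
that $z$ is locally bounded. Since $\E\|u(r)\|^2\le z(r)$ and
$\|b\|_1\le c-\eta$, it also shows that
$$
e^{ct}z(t)\le e^{cs}z(s)+\int_s^te^{cr}\|h(r)\|_1\,dr
+(c-\eta)\int_s^te^{cr}z(r)\,dr .
$$
Now apply Gronwall's inequality to $e^{ct}z(t)$.
\end{proof}

\section{Existence of pullback measure attractors}

We now verify the hypotheses of Proposition \ref{abstract}, beginning
with continuity. Define
\be\label{omega}
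\omega=2\lambda-2\|\phi_4\|_\infty-[\phi_3]-3[\phi_7]
-2\|L_\sigma\|_{l^2}^2\big(\|\kappa\|_\infty^2+\|\kappa\|^2\big).
\ee
In this section $\omega$ may have either sign.

\begin{lem}\label{lip}
Under {\bf(H1)}-{\bf(H4)}, for $\mu_1,\mu_2\in\cP_2(H)$ and $t\ge s$,
$$
\W(P^*_{s,t}\mu_1,P^*_{s,t}\mu_2)^2
\le e^{-\omega(t-s)}\,\W(\mu_1,\mu_2)^2 .
$$
\end{lem}

\begin{proof}
Let $u_1,u_2$ be solutions with laws $\mu_1,\mu_2$ at time $s$, and let
$v=u_1-u_2$. Apply \eqref{ito} to $v$, multiply by $e^{\omega t}$ and
drop the gradient term. The stochastic integral has mean zero, by
\eqref{class} and the Burkholder-Davis-Gundy inequality. We bound the
remaining terms by integrating \eqref{mono} in $x$, with
$w^2=\W(\cL_{u_1(r)},\cL_{u_2(r)})^2\le\E\|v(r)\|^2$. By the choice of
$\omega$, the result is
$$
e^{\omega t}\E\|v(t)\|^2\le e^{\omega s}\E\|v(s)\|^2 .
$$
It remains to take the infimum over the couplings of $\mu_1$ and $\mu_2$.
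\end{proof}

The absorbing family is given by
\be\label{K}
K(t)=\{\mu\in\cP_4(H):|\mu|_4^2\le\Gamma(t)\},\qquad
\Gamma(t)=\int_{-\infty}^te^{\eta(r-t)}\big(1+\|h(r)\|_1\big)\,dr .
\ee

\begin{lem}\label{absorb}
Under {\bf(H1)}-{\bf(H4)}, \eqref{lam} and \eqref{force}, the family $K$
belongs to $\cD$, consists of weakly closed sets, and satisfies
conditions {\rm(i)} and {\rm(ii)} of Proposition \ref{abstract}.
\end{lem}

\begin{proof}
By \eqref{gap}, the increasing function $e^{\eta t}\Gamma(t)$ is finite
and tends to zero as $t\to-\infty$. Thus $K\in\cD$, and each $K(t)$ is a
weakly closed ball. Corollary \ref{moment} gives (i). It also gives
$P^*_{s,\tau}\mu\in K(\tau)$ as soon as
$e^{\eta s}|\mu|_4^2\le\eta^{-1}e^{\eta\tau}$, which implies (ii).
\end{proof}

\begin{lem}\label{ac}
Under {\bf(H1)}-{\bf(H4)}, \eqref{lam} and \eqref{force}, the family $K$
satisfies condition {\rm(iii)} of Proposition \ref{abstract}.
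\end{lem}

\begin{proof}
Let $\tau-1\ge s_j\to-\infty$, and let $u_j$ be a solution with law
$\mu_j\in K(s_j)$ at time $s_j$. By Lemma \ref{absorb},
$\E\|u_j(r)\|^2\le(\E\|u_j(r)\|^4)^{1/2}\le\Gamma(r)$ for $r\ge s_j$.
Hence, for $t\in[\tau-1,\tau]$, the right-hand side of \eqref{key} for
$u_j$ is at most $e^{cs_j}\Gamma(s_j)+I(R)$, where
$$
I(R)=\int_{-\infty}^\tau\int_{\R^n}
e^{cr}\rho_R(x)\big(h(r,x)+b(x)\Gamma(r)\big)\,dx\,dr .
$$
Since $c>\eta$ and $e^{\eta r}\Gamma(r)$ is bounded for $r\le\tau$, we
have $e^{cs_j}\Gamma(s_j)\to0$ and $I(0)<\infty$. By dominated
convergence, $I(R)\to0$ as $R\to\infty$.

Take $R=0$ and $t=\tau$ in \eqref{key}. Fatou's lemma yields
$$
\int_{\tau-1}^\tau\liminf_{j\to\infty}
\E\big(\|u_j(r)\|^2\|\nabla u_j(r)\|^2\big)\,dr<\infty .
$$
So there is a time $t\in[\tau-1,\tau]$ and a subsequence along which
$\E(\|u_j(t)\|^2\|\nabla u_j(t)\|^2)$ is bounded. At this time
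$\E\|u_j(t)\|^4\le\Gamma(t)^2$, and \eqref{key} gives
$$
\limsup_{j\to\infty}\E\big(T_R(u_j(t))^2\big)
\le\limsup_{j\to\infty}\E\|u_j(t)\|_R^4
\le e^{-2ct}I(R)^2\to0\quad\text{as }R\to\infty .
$$
By Lemma \ref{tight}, a further subsequence of $\cL_{u_j(t)}$ converges in
$\W$. By Lemma \ref{lip}, so does
$P^*_{s_j,\tau}\mu_j=P^*_{t,\tau}\cL_{u_j(t)}$.
\end{proof}

This brings us to the main theorem, which contains
\cite[Theorem 5.4]{SSLW}.

\begin{thm}\label{main}
Under {\bf(H1)}-{\bf(H4)}, \eqref{lam} and \eqref{force}, equation
\eqref{sde} has a unique $\cD$-pullback measure attractor $\cA\in\cD$.
For every $\tau\in\R$, the set $\cA(\tau)\subseteq K(\tau)$ is compact for
$\W$, and
$$
\lim_{s\to-\infty}\dist_{\W}\big(P^*_{s,\tau}D(s),\cA(\tau)\big)=0,
\qquad\forall\ D\in\cD .
$$
If $f$, $g$, $\theta_k$ and $\sigma_k$ are $T$-periodic in time, then
$\cA(\tau+T)=\cA(\tau)$ for all $\tau\in\R$.
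\end{thm}

\begin{proof}
Proposition \ref{abstract} applies, by Lemmas \ref{lip}, \ref{absorb} and
\ref{ac}. For $T$-periodic coefficients, uniqueness in law gives
$P^*_{s+T,t+T}=P^*_{s,t}$.
\end{proof}

\section{Singleton attractors, invariant measures and periodic measures}

A measure $\mu\in\cP_2(H)$ is $T$-periodic for an equation with
$T$-periodic coefficients if $P^*_{0,T}\mu=\mu$. It is invariant if
$P^*_{s,t}\mu=\mu$ for all $s\le t$. The additional dissipativity
assumption of \cite[Section 6]{SSLW}, together with the choice of $\eta$
made there, is $\omega>\eta$, with $\omega$ as in \eqref{omega}.

\begin{thm}\label{single}
Suppose that the hypotheses of Theorem \ref{main} hold and $\omega>\eta$.
Then:
\begin{enumerate}
\item[(i)] Each $\cA(\tau)$ consists of one measure $\mu(\tau)$.
\item[(ii)] If the coefficients are $T$-periodic in time, then $\mu(0)$ is
the only $T$-periodic measure.
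\item[(iii)] If the coefficients do not depend on time, then $\mu(0)$ is
the only invariant measure.
\end{enumerate}
\end{thm}

\begin{proof}
The $\W$-diameter of $\cA(s)\subseteq K(s)$ is at most $2\Gamma(s)^{1/2}$.
By invariance and Lemma \ref{lip}, the squared diameter of $\cA(\tau)$ is
at most $4e^{-\eta(\tau-s)}\Gamma(s)$, which tends to zero as
$s\to-\infty$. This proves (i). In case (ii), Theorem \ref{main} gives
$P^*_{0,T}\mu(0)=\mu(T)=\mu(0)$. There is no other fixed point, because
$P^*_{0,T}$ is a strict contraction of $\cP_2(H)$ by Lemma \ref{lip}. In
case (iii), the function $\mu(\cdot)$ has every period and is thus
constant. So $\mu(0)$ is invariant, and uniqueness follows from (ii).
\end{proof}

\section{Upper semicontinuity of pullback measure attractors}

As in \cite[Section 7]{SSLW}, let $f^\eps,g^\eps,\sigma_k^\eps$,
$\eps\in[0,1)$, satisfy the hypotheses of Theorem \ref{main} with common
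constants and bounding functions, and with the same $\theta$ and
$\kappa$. The coefficients for $\eps=0$ do not depend on $\mu$, and
\be\label{close}
\begin{split}
|f^\eps-f^0|,\ |g^\eps-g^0|&\le\eps\phi_9(t,x)(|u|+|\mu|_2),\\
|\sigma_k^\eps-\sigma_k^0|
&\le\eps\phi_{10}(t)\widetilde L_{\sigma,k}(|u|+|\mu|_2),
\end{split}
\ee
where $\phi_9\in L^1_{loc}(\R,L^1(\R^n)\cap L^\infty(\R^n))$,
$\phi_{10}\in L^2_{loc}(\R)$ and $\widetilde L_\sigma\in l^2$. We write
$P^{*,\eps}_{s,t}$ and $\cA^\eps$ for the corresponding maps and
attractors. The family $K$ in \eqref{K} is the same for all $\eps$.

\begin{lem}\label{conv}
For $s\le\tau$ there is $C=C(s,\tau)$ such that
$\W(P^{*,\eps}_{s,\tau}\mu,P^{*,0}_{s,\tau}\mu)^2\le C\eps$ for all
$\mu\in K(s)$ and $\eps\in(0,1)$.
\end{lem}

\begin{proof}
Let $u^\eps$ and $u^0$ have the same initial value, with law $\mu$, and
let $v=u^\eps-u^0$. Both solutions have second moments at most
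$\sup_{[s,\tau]}\Gamma$ on $[s,\tau]$. The process $u^0$ solves the
equation with parameter $\eps$ up to an error $e$ in the drift and errors
$e_k$ in the diffusion. By \eqref{close},
$$
\big(\E\|e(r)\|^2\big)^{1/2}
\le C\eps\big(\|\phi_9(r)\|_1+\|\phi_9(r)\|_\infty\big),\qquad
\sum_k\E\|e_k(r)\|^2\le C\eps^2\phi_{10}(r)^2 .
$$
Apply \eqref{ito} and \eqref{mono} to $v$ as in Lemma \ref{lip}, using
$\|A+e_k\|^2\le2\|A\|^2+2\|e_k\|^2$ in the diffusion term. Since
$\E\|v\|^2$ is bounded, we get for $t\in[s,\tau]$,
$$
\E\|v(t)\|^2\le C\int_s^t\E\|v(r)\|^2dr
+C\eps\int_s^\tau\big(\|\phi_9(r)\|_1+\|\phi_9(r)\|_\infty
+\phi_{10}(r)^2\big)\,dr .
$$
The claim follows from Gronwall's inequality.
\end{proof}

\begin{thm}\label{usc}
Under the assumptions of this section,
$\dist_{\W}(\cA^\eps(\tau),\cA^0(\tau))\to0$ as $\eps\to0$, for every
$\tau\in\R$.
\end{thm}

\begin{proof}
Since $\cA^\eps(\tau)\subseteq P^{*,\eps}_{s,\tau}K(s)$ for every
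$s\le\tau$, Lemma \ref{conv} gives
$$
\limsup_{\eps\to0}\dist_{\W}\big(\cA^\eps(\tau),\cA^0(\tau)\big)
\le\dist_{\W}\big(P^{*,0}_{s,\tau}K(s),\cA^0(\tau)\big).
$$
The right-hand side tends to zero as $s\to-\infty$, by Theorem
\ref{main}.
\end{proof}

Theorems \ref{single} and \ref{usc} together give our last statement.

\begin{cor}
Suppose in addition that $\omega>\eta$. If all the coefficients are
$T$-periodic in time, then the $T$-periodic measure for the parameter
$\eps$ converges in $\W$, as $\eps\to0$, to the one for the parameter $0$.
If they do not depend on time, the same holds for the invariant measures.
\end{cor}

\end{document}
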